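\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\av}{av}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title{Binary Response Panel Data Models with Too Many Interactive Fixed Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In linear panels with normal errors, fitting too many factors leaves the limit distribution of the slope estimator unchanged. The corresponding question for nonlinear panels has been open. We show that the invariance fails for logit and probit. We link the likelihood to a weighted least squares problem and solve that problem asymptotically. Each redundant factor acts as $(\sqrt N+\sqrt T)^2$ incidental parameters, against $N+T$ for a true factor. For grouped loadings, and a maximum likelihood estimator whose non-pervasive components are kept uniformly small, we obtain a $\sqrt{NT}$ normal limit. Its variance is unchanged, and it has an explicit extra bias that is nonzero whenever the slope is. We also justify an eigenvalue ratio estimator of the number of factors, and identify a jackknife that removes the whole bias. Finally, we prove that invariance also fails for the completely unrestricted logit estimator.
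\end{abstract}

\section{Introduction}

The bias caused by incidental parameters has been studied since Neyman and Scott (1948). For binary response panels in which both dimensions are large, it can be characterized and removed (Hahn and Newey, 2004; Fern\'andez-Val and Weidner, 2016). Large-panel theory now covers interactive fixed effects as well (Chen, Fern\'andez-Val and Weidner, 2021; Wang, 2022; Gao, Liu, Peng and Yan, 2023). Its distributional results require the correct number of factors, whereas a cautious researcher will fit more. This raises two questions: a) do redundant factors change the limit distribution of the slope estimator? and b) if they do, what is the new limit?

For linear models, Bai (2009) derives the limit distribution when the number of factors is known. Moon and Weidner (2015) prove that, under i.i.d.\ normal errors, it is the same for every larger fixed number. Liao, Tong, Wang and Xiu (2026) obtain a related robustness result for principal components and factor-augmented regressions. These results support the advice to err on the side of too many factors.

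Much less is known for nonlinear models. Chen, Fern\'andez-Val and Weidner (2021) select the number of factors by applying the eigenvalue ratio of Ahn and Horenstein (2013) to an over-specified fit. They point out that a justification needs the asymptotic theory of such fits, and leave it to future research. Chen and Li (2022) and Gao et al.\ (2023) give consistency results that allow over-specification, and use them to build information criteria. The bootstrap theory of Xu, Miao, Dhaene and Beyhum (2026) assumes strong factors. We know of no limit distribution for an over-specified nonlinear fit.

Our starting point is the idea of Gao et al.\ (2023) that a Taylor expansion turns the binary likelihood into a least squares criterion. They use it for consistency. We need a version with error $o_P(N)$, because a redundant factor raises the log-likelihood by an amount of order $N$. At this accuracy the criterion carries the Fisher weights, and weighted low-rank approximation has no closed form (Srebro and Jaakkola, 2003). We show that its limiting value nevertheless does not depend on the weights, and we describe all of its approximate solutions. The upper bound rests on Lehner (1999) and Brailovskaya and van Handel (2024). The lower bound uses the scaling of Sinkhorn (1967), whose role for heteroskedastic random matrices we take from Landa, Zhang and Kluger (2022).

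The paper makes three contributions. (i) We answer a): redundant factors do change the limit, so the theorem of Moon and Weidner (2015) does not extend to binary response models. This holds even for the unrestricted estimator of Chen, Fern\'andez-Val and Weidner (2021). (ii) We answer b) for panels with grouped loadings and general time-varying factors, when the fit is prevented from spending a factor on a few units or periods. (iii) In the setting of (ii), we prove that the eigenvalue ratio estimator is consistent, and show which jackknife remains valid. We do not obtain the limit law for ungrouped loadings or for the unrestricted estimator.

Section 2 gives the model and the asymptotic theory, and Section 3 evaluates the bias in an example. Section 4 treats the unrestricted estimator, and Section 5 concludes. Appendix A discusses bias correction and proves the theorems. Appendix B proves the lemmas.

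We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $\|\cdot\|_\op$ for the spectral norm, $\|\cdot\|_\infty$ for the largest absolute entry, and $\sigma_j(\cdot)$ for the $j$th largest singular value. For $N\times T$ arrays, $A\circ B$ is the entrywise product, $\ip AB=\sum_{i,t}A_{it}B_{it}$, $\|A\|_w^2=\sum_{i,t}w_{it}A_{it}^2$ and $\av(A)=(NT)^{-1}\sum_{i,t}A_{it}$. Also, $M_A=I-A(A'A)^{-1}A'$. Positive constants $c,C$ may change from line to line, and ``wpa1'' means with probability approaching one.

\section{The Model and Methodology}

Section 2.1 defines the estimator, Section 2.2 derives its limit distribution, and Section 2.3 turns to the number of factors.

\subsection{The Setup}

For $i\le N$ and $t\le T$, we observe $x_{it}\in\mathbb R^{d_\beta}$ and
\begin{equation}
y_{it}=1\{z^0_{it}\ge\varepsilon_{it}\},\qquad z^0_{it}=x_{it}'\beta_0+\gamma_{0i}'f_{0t},
\end{equation}
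where $\gamma_{0i},f_{0t}\in\mathbb R^{d_f}$ and $\varepsilon_{it}$ has distribution function $G$. Let $\Pi_0=\Gamma_0F_0'$ have entries $\gamma_{0i}'f_{0t}$. The log-likelihood is
\[
L(\beta,\Pi)=\sum_{i,t}l_{it}(x_{it}'\beta+\Pi_{it}),\qquad l_{it}(z)=y_{it}\log G(z)+(1-y_{it})\log[1-G(z)].
\]
A fixed number $d\ge d_f$ of factors is fitted. Throughout,
\[
m=d-d_f,\qquad \rho=(\sqrt N+\sqrt T)^2 .
\]
The \emph{weak part} $\Pi^w$ of a matrix $\Pi$ is the sum of the terms of its singular value decomposition with singular value at most $N^{3/4}$. The estimator $(\wh\beta_d,\wh\Pi_d)$ maximizes $L$ subject to
\begin{equation}\label{est}
\beta\in\mathbb B,\qquad \rank\Pi\le d,\qquad \|\Pi\|_\infty\le\bar\pi,\qquad \|\Pi^w\|_\infty\le\tau_N .
\end{equation}

\begin{remark}
A spare factor can be loaded on a single unit and used to reproduce that unit's responses. This raises $L$ by an amount of order $T$, and leaves the unit's fitted probabilities inconsistent. The last restriction in \eqref{est} excludes such fits. It involves neither $d_f$ nor the true parameters, and it has no effect wpa1 when $d=d_f$. Section 4 drops every restriction except the rank.
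\end{remark}

\subsection{The Asymptotic Results}

\begin{assumption}\label{A1}
\begin{enumerate}
\item $N/T\to\kappa\in(0,\infty)$. The $\varepsilon_{it}$ are i.i.d.\ logistic or standard normal, and independent of the regressors.
\item Unit $i$ belongs to a group $g(i)\in\{1,\dots,d_f\}$, and $\gamma_{0i}$ is the $g(i)$th unit vector. The group shares $p_g=N_g/N$ are bounded away from zero. The $f_{0t}$ are nonrandom and bounded, and $F_0'F_0/T\ge cI$.
\item The $x_{it}$ are uniformly bounded and independent over $(i,t)$. Their distribution depends only on $(g(i),t)$, and $\mathrm{Var}(x_{it})\ge cI$.
\end{enumerate}
\end{assumption}

This is the grouped heterogeneity of Bonhomme and Manresa (2015). The estimator neither knows nor uses the groups. The distribution of the regressors may vary freely with the group and the period, so the regressors can be correlated with the effects. Quantities that depend on $i$ only through $g(i)$ are indexed by either $i$ or $g$.

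Let $l^{(k)}_{it}$ be the $k$th derivative of $l_{it}$ at $z^0_{it}$. Put $s_{it}=l^{(1)}_{it}$, $S=(s_{it})$ and $h_{it}=Es_{it}^2=-El^{(2)}_{it}$. Define
\[
\mathcal G(D)=\sum_{i,t}[l_{it}(z^0_{it}+D_{it})-l_{it}(z^0_{it})],\qquad Q(D)=\ip SD-\tfrac12\|D\|_h^2 .
\]
Maximizing $Q$ is the same as fitting $s_{it}/h_{it}$ by least squares with weights $h_{it}$.

\begin{lemma}\label{link}
Under Assumption \ref{A1}, for each $K$ there is $C$ such that, wpa1,
$|\mathcal G(D)-Q(D)|\le CN\|D\|_\infty$
for all $D$ with $\rank D\le K$, $\|D\|^2\le KN$ and $\|D\|_\infty\le1$.
\end{lemma}

To solve the least squares problem we use the \emph{Sinkhorn scaling} of a positive array $w$. It is the unique positive array $\omega_{it}=\mu_i\nu_t$ for which every row and every column of $\omega\circ w$ has average one (Sinkhorn, 1967). Suppose $c\le w_{it}\le C$, and normalize $\nu$ to have average one. The defining equations then show that $\mu_i$ and $\nu_t$ are bounded above and away from zero, and that equal rows of $w$ have equal $\mu_i$.

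\begin{lemma}\label{LS}
Let $N/T\to\kappa$, let Assumption \ref{A1}.2 hold, and let $m\ge1$. Let $Z$ have independent, centred, uniformly bounded entries with variances $w_{g(i)t}\ge c$, and let $\omega$ be the Sinkhorn scaling of $w$. Put $Q_Z(D)=\ip ZD-\frac12\|D\|_w^2$. Let $P$ be the $\|\cdot\|_w$-orthogonal projection on $\mathcal T=\{\Gamma_0A'+BF_0'\}$.
\begin{enumerate}
\item For each $K$, uniformly over $\Delta$ with $\rank\Delta\le m$ and $\|\Delta\|^2\le KN$,
\[
Q_Z(\Delta)\le \tfrac12m\rho+o_P(N),\qquad Q_Z(\Delta-P\Delta)\le\tfrac12m\rho-c\|\Delta-P\Delta-\wt\Delta\|^2+o_P(N).
\]
Here $\wt\Delta$ depends on $\Delta$, and satisfies $\rank\wt\Delta\le m$, $\|\wt\Delta\|^2\le CN$ and $\Gamma_0'\wt\Delta=0$.
\item For each $\epsilon\in(0,1)$ there is a randomized matrix $\Delta^*$ of rank at most $m$ with
\[
Q_Z(\Delta^*)\ge(\tfrac12-\epsilon)m\rho-o_P(N),\quad \|\Delta^*\|^2=O_P(N),\quad \|\Delta^*\|_\infty=O_P(N^{-1/2}\log N).
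\]
Moreover, $\|a'\Delta^*\|+\|\Delta^*b\|=O_P(1)$ for any unit vectors $a,b$ that are functions of $Z$.
\item Call a random $\Delta$ \emph{nearly optimal} if $\rank\Delta\le m$, $\|\Delta\|^2=O_P(N)$ and $Q_Z(\Delta)\ge\frac12m\rho-o_P(N)$. Any such $\Delta$ satisfies:
\begin{enumerate}
\item $\sigma_m(\Delta)\ge c\sqrt N$ wpa1;
\item $\|\Delta k\|=o_P(N)$ for every nonrandom $k\in\mathbb R^T$ with bounded entries;
\item $\sum_{i,t}k_{g(i)t}\Delta_{it}^2=m\rho\av(\omega\circ k)+o_P(N)$ for every bounded nonrandom array $k_{gt}$;
\item $\ip{\dot Z}\Delta=\sum_{i,t}E[Z_{it}\dot Z_{it}]\Delta_{it}^2+o_P(N)$, whenever the pairs $(Z_{it},\dot Z_{it})$ are independent, centred and uniformly bounded, with second moments depending only on $(g(i),t)$.
\end{enumerate}
\end{enumerate}
\end{lemma}

Each redundant factor thus gains $\rho/2$ whatever the weights. The weights only determine where in the panel the overfitting occurs.

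\begin{assumption}\label{A2}
$\mathbb B$ is compact with $\beta_0$ in its interior, $\bar\pi>\sup_N\|\Pi_0\|_\infty$, $\tau_N\to0$, and $\tau_N\sqrt N/\log N\to\infty$.
\end{assumption}

The constant $\bar\pi$ can be arbitrarily large, and $\tau_N$ can decrease arbitrarily slowly. Neither appears in the limit. From now on $\omega$ is the Sinkhorn scaling of $h$. Define
\begin{gather*}
\xi_{it}=\frac{E[l^{(2)}_{it}x_{it}]}{E[l^{(2)}_{it}]},\qquad \wt x_{it}=x_{it}-\xi_{it},\qquad \zeta_{it}=E\big[\wt x_{it}\big(l^{(1)}_{it}l^{(2)}_{it}+\tfrac12l^{(3)}_{it}\big)\big],\\
W=-\av\big(E[l^{(2)}_{it}\wt x_{it}\wt x_{it}']\big),\qquad \Omega_g=\frac1T\sum_th_{gt}f_{0t}f_{0t}',\\
\mathsf b_1=W^{-1}\av\Big(\frac{\zeta_{it}}{p_{g(i)}h_{it}}\Big),\quad
\mathsf b_2=W^{-1}\av\big(\zeta_{it}\,f_{0t}'\Omega_{g(i)}^{-1}f_{0t}\big),\quad
\mathsf b_3=W^{-1}\av(\omega_{it}\zeta_{it}).
\end{gather*}

\begin{theorem}\label{main}
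Under Assumptions \ref{A1} and \ref{A2}, the estimator exists wpa1, and
\begin{equation}\label{exp}
\wh\beta_d-\beta_0=\frac{W^{-1}}{NT}\sum_{i,t}\wt x_{it}s_{it}+\frac{\mathsf b_1}N+\frac{\mathsf b_2}T+m\Big(\frac1{\sqrt N}+\frac1{\sqrt T}\Big)^2\mathsf b_3+o_P\Big(\frac1{\sqrt{NT}}\Big),
\end{equation}
where $(NTW)^{-1/2}\sum_{i,t}\wt x_{it}s_{it}\to_DN(0,I)$. In particular,
\[
\sqrt{NT}(\wh\beta_d-\wh\beta_{d_f})=m(\kappa^{1/2}+2+\kappa^{-1/2})\mathsf b_3+o_P(1).
\]
If $\beta_0\ne0$, then $\beta_0'W\mathsf b_3\ge c>0$.
\end{theorem}

The terms $\mathsf b_1$ and $\mathsf b_2$ are the familiar incidental parameter biases of Chen, Fern\'andez-Val and Weidner (2021). The last term is new. With a scalar regressor it always moves the estimate away from zero. It contains the part $2m\mathsf b_3/\sqrt{NT}$, which is as large as the standard error for every value of $N/T$. Appendix A.3 shows that the usual half-panel jackknife does not remove this part, while a quarter-panel jackknife does.

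\subsection{Selection of the Number of Factors}

For $d>d_f$, let $\wh d$ maximize $\sigma_r(\wh\Pi_d)/\sigma_{r+1}(\wh\Pi_d)$ over $1\le r<d$. This is the rule of Chen, Fern\'andez-Val and Weidner (2021), applied to \eqref{est}. Consistency of $\wh\Pi_d$ does not justify it, because a very small redundant singular value would create a large spurious ratio.

\begin{theorem}\label{select}
Let Assumptions \ref{A1} and \ref{A2} hold with $d>d_f$. Then $\sigma_j(\wh\Pi_d)$ is, in probability, of exact order $N$ for $j\le d_f$ and of exact order $\sqrt N$ for $d_f<j\le d$. Hence $\Pr(\wh d=d_f)\to1$. Moreover,
\[
2\big[L(\wh\beta_d,\wh\Pi_d)-L(\wh\beta_{d_f},\wh\Pi_{d_f})\big]=m(\sqrt N+\sqrt T)^2+o_P(N).
\]
\end{theorem}

\section{A Numerical Illustration}

The following numbers are evaluations of \eqref{exp}, not simulations. Consider a probit model with one group, $f_{0t}\in\{-1,1\}$, $\beta_0=1$ and $N=T$, where $x_{it}=\pm1$ with equal probabilities. Then $h_{it}\approx0.384$, $W\approx0.217$ and $\mathsf b_1=\mathsf b_2=\mathsf b_3\approx1.30$. The true factor shifts the estimator by $1.21$ standard errors, and each redundant factor shifts it by a further $2.43$. Suppose that the first shift is removed exactly and one redundant factor is fitted. A nominal $95\%$ interval then has limiting coverage of about $32\%$.

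\section{A Case Study: The Unrestricted Logit Estimator}

One may suspect that the failure of invariance comes from the restrictions in \eqref{est}. It does not. Consider the logit model with no factors, where the $x_{it}$ are i.i.d.\ random signs independent of the errors, and $N/T\to\kappa\in(0,\infty)$. The estimator with the correct number of factors is the pooled logit estimator $\wh\beta_{\rm pool}$.

Now fit one factor. The supremum of $L$ over $\beta\in\mathbb R$ and all $\Pi$ of rank at most one need not be attained. We therefore let $(\check\beta,\check\Pi)$ be any pair that comes within $1$ of the supremum and for which $\check\beta$ maximizes $L(\cdot,\check\Pi)$. This includes the exact maximizer whenever it exists.

\begin{theorem}\label{free}
For every $K$ there is $\beta^*<\infty$ such that, for each fixed $\beta_0\ge\beta^*$,
\[
\Pr\big(\sqrt{NT}\,|\check\beta-\wh\beta_{\rm pool}|>K\big)\to1 .
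\]
\end{theorem}

\section{Conclusion}

Fitting too many factors is not harmless in logit and probit panels. With grouped loadings, the estimator \eqref{est} keeps its rate and variance, but each redundant factor adds the bias of $(\sqrt N+\sqrt T)^2$ parameters. The unrestricted estimator can also differ from its correctly specified counterpart at first order.

Two problems remain. For general loadings, the weighted means $\xi_{it}$ need not lie in $\mathcal T$. This leaves a term linear in the redundant component that our bounds do not control. For the unrestricted estimator, we have disproved invariance but have not found the limit.

\begin{thebibliography}{99}\small
\bibitem{ah} Ahn, S. and Horenstein, A. (2013). Eigenvalue ratio test for the number of factors. \emph{Econometrica} 81.
\bibitem{bai} Bai, J. (2009). Panel data models with interactive fixed effects. \emph{Econometrica} 77.
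\bibitem{bbvh} Bandeira, A., Boedihardjo, M. and van Handel, R. (2023). Matrix concentration inequalities and free probability. \emph{Inventiones Mathematicae} 234.
\bibitem{bm} Bonhomme, S. and Manresa, E. (2015). Grouped patterns of heterogeneity in panel data. \emph{Econometrica} 83.
\bibitem{bvh} Brailovskaya, T. and van Handel, R. (2024). Universality and sharp matrix concentration inequalities. \emph{Geometric and Functional Analysis} 34.
\bibitem{cfw} Chen, M., Fern\'andez-Val, I. and Weidner, M. (2021). Nonlinear factor models for network and panel data. \emph{Journal of Econometrics} 220.
\bibitem{cl} Chen, Y. and Li, X. (2022). Determining the number of factors in high-dimensional generalized latent factor models. \emph{Biometrika} 109.
\bibitem{cg} Cruz-Gonzalez, M., Fern\'andez-Val, I. and Weidner, M. (2017). Bias corrections for probit and logit models with two-way fixed effects. \emph{Stata Journal} 17.
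\bibitem{dj} Dhaene, G. and Jochmans, K. (2015). Split-panel jackknife estimation of fixed-effect models. \emph{Review of Economic Studies} 82.
\bibitem{fw} Fern\'andez-Val, I. and Weidner, M. (2016). Individual and time effects in nonlinear panel models with large $N,T$. \emph{Journal of Econometrics} 192.
\bibitem{glpy} Gao, J., Liu, F., Peng, B. and Yan, Y. (2023). Binary response models for heterogeneous panel data with interactive fixed effects. \emph{Journal of Econometrics} 235. First posted on arXiv in 2020.
\bibitem{hn} Hahn, J. and Newey, W. (2004). Jackknife and analytical bias reduction for nonlinear panel models. \emph{Econometrica} 72.
\bibitem{lzk} Landa, B., Zhang, T. and Kluger, Y. (2022). Biwhitening reveals the rank of a count matrix. \emph{SIAM Journal on Mathematics of Data Science} 4.
\bibitem{leh} Lehner, F. (1999). Computing norms of free operators with matrix coefficients. \emph{American Journal of Mathematics} 121.
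\bibitem{ltwx} Liao, Y., Tong, X., Wang, W. and Xiu, D. (2026). Fixed-order PCA: theory for overestimated factor models. arXiv:2605.18448.
\bibitem{mw} Moon, H. R. and Weidner, M. (2015). Linear regression for panel with unknown number of factors as interactive fixed effects. \emph{Econometrica} 83.
\bibitem{ns} Neyman, J. and Scott, E. (1948). Consistent estimates based on partially consistent observations. \emph{Econometrica} 16.
\bibitem{sink} Sinkhorn, R. (1967). Diagonal equivalence to matrices with prescribed row and column sums. \emph{American Mathematical Monthly} 74.
\bibitem{sj} Srebro, N. and Jaakkola, T. (2003). Weighted low-rank approximations. \emph{Proceedings of ICML}.
\bibitem{wang} Wang, F. (2022). Maximum likelihood estimation and inference for high dimensional generalized factor models with application to factor-augmented regressions. \emph{Journal of Econometrics} 229.
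\bibitem{xu} Xu, H., Miao, W., Dhaene, G. and Beyhum, J. (2026). Bootstrap inference in nonlinear panel data models with interactive fixed effects. arXiv:2604.26826.
\bibitem{ybk} Yin, Y., Bai, Z. and Krishnaiah, P. (1988). On the limit of the largest eigenvalue of the large dimensional sample covariance matrix. \emph{Probability Theory and Related Fields} 78.
\end{thebibliography}

\appendix
\section{Bias Correction and Proofs of the Theorems}

\subsection{Outline of the Theoretical Development}

We bound the maximized likelihood from below and from above, using Lemmas \ref{link} and \ref{LS}. The bounds match. This forces the fit to be uniformly consistent and its weak part to be nearly optimal for least squares. Lemma \ref{LS}.3 then evaluates the contribution of the weak part to the score for $\beta$. Theorem \ref{free} uses one-sided quadratic bounds instead, since the unrestricted fit can have arbitrarily large entries.

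\subsection{Notations}

We write $\delta\cdot X=(x_{it}'\delta)$, and similarly $\delta\cdot\wt X$ and $\delta\cdot\Xi$ for $\wt x_{it}$ and $\xi_{it}$. Let $e_{it}=\wt x_{it}l^{(2)}_{it}$, which has mean zero. Vector-valued arrays are treated componentwise. Stochastic orders of matrices refer to the Frobenius norm.

A matrix $Z$ with independent, centred, uniformly bounded entries has $\|Z\|_\op\le C\sqrt N$ wpa1. Therefore, wpa1,
\begin{equation}\label{opn}
|\ip ZD|\le C\sqrt{N\rank D}\,\|D\|\quad\text{for all }D.
\end{equation}
We combine this with $\rank(A\circ B)\le\rank A\cdot\rank B$. An array $k_{g(i)t}$ has rank at most $d_f$. On matrices of bounded rank and norm $O_P(\sqrt N)$, a change of norm $o_P(\sqrt N)$ alters $Q$ by $o_P(N)$.

\subsection{On Bias Correction}

Split the units into two halves, and likewise the periods. Let $\bar\beta_N$, $\bar\beta_T$ and $\bar\beta_4$ be the averages of $\wh\beta_d$ over the two cross-sectional halves, the two temporal halves and the four quarters. The half-panel jackknife is $\wh\beta_H=3\wh\beta_d-\bar\beta_N-\bar\beta_T$ (Dhaene and Jochmans, 2015; Fern\'andez-Val and Weidner, 2016). The quarter-panel version is $\wh\beta_Q=2\wh\beta_d-\bar\beta_4$ (Cruz-Gonzalez et al., 2017).

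\begin{corollary}
Let Assumptions \ref{A1} and \ref{A2} hold in the panel and in each subpanel, and let $W,\mathsf b_1,\mathsf b_2,\mathsf b_3$ have the same limits in all of them. Denote the limits by the same symbols. For every $d\ge d_f$,
\[
\sqrt{NT}(\wh\beta_H-\beta_0)\to_DN\big((6-4\sqrt2)m\mathsf b_3,\,W^{-1}\big),\qquad \sqrt{NT}(\wh\beta_Q-\beta_0)\to_DN(0,W^{-1}).
\]
\end{corollary}

\begin{proof}
Apply \eqref{exp} to each subpanel. Both combinations preserve the random term. Halving both dimensions doubles every bias term, which gives the second limit. In $\wh\beta_H$ the terms in $1/N$ and $1/T$ cancel, and $2m\mathsf b_3/\sqrt{NT}$ is multiplied by $3-2\sqrt2$.
\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{select}}

We drop the subscript $d$. All indices below lie in a fixed compact interval. On it, $l_{it}''\le-c$ and the first four derivatives of $l_{it}$ are bounded. When $m=0$, all weak parts vanish and Lemma \ref{LS} is not needed.

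\medskip\noindent\textbf{Step 1: a preliminary rate.}
Take any feasible $(\beta,\Pi)$ with $L(\beta,\Pi)\ge L(\beta_0,\Pi_0)$. Put $\delta=\beta-\beta_0$ and $D=\Pi-\Pi_0+\delta\cdot\Xi$. The fitted index is $z^0_{it}+\wt x_{it}'\delta+D_{it}$, and $D$ has bounded rank.

The mean of $\delta\cdot\wt X$ has rank at most $d_f$. Uniformly in $\delta$, its centred part has Frobenius norm at least $cN\|\delta\|$ and spectral norm at most $C\sqrt N\|\delta\|$, wpa1. Hence $\|\delta\cdot\wt X+D\|\ge cN\|\delta\|$, and the same holds with $D=0$. By the triangle inequality,
\[
\|\delta\cdot\wt X+D\|\ge c(N\|\delta\|+\|D\|).
\]
Strong concavity and \eqref{opn} give
\[
c\|\delta\cdot\wt X+D\|^2\le\ip S{\delta\cdot\wt X+D}\le O_P(N)\|\delta\|+O_P(\sqrt N)\|D\|.
\]
Thus $\|\delta\|=O_P(N^{-1/2})$, and $D$ and $\Pi-\Pi_0$ are $O_P(\sqrt N)$, uniformly over such points. So $\Pi$ has $d_f$ singular values of order $N$, and the others are $O_P(\sqrt N)$. The map $\Pi\mapsto\Pi^w$ is continuous on such matrices. The set of points considered is therefore compact, and a maximizer exists wpa1. From now on $\delta$ and $D$ refer to it, and $\Delta=\wh\Pi^w$.

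Let $\wh F=(\wh\Pi-\Delta)'\Gamma_0(\Gamma_0'\Gamma_0)^{-1}$ and $\wh\Gamma=(\wh\Pi-\Delta)\wh F(\wh F'\wh F)^{-1}=\Gamma_0+B$. Then $\wh\Pi=\wh\Gamma\wh F'+\Delta$, $\wh\Gamma'\Delta=0$, $\Delta\wh F=0$ and $\Gamma_0'B=0$. Both $B$ and $\wh F-F_0$ are $O_P(1)$. The columns of $\delta\cdot\Xi$ lie in the span of $\Gamma_0$, so
\begin{equation}\label{dec}
D=\Theta+\Delta+R,\qquad \Theta=\Gamma_0A'+BF_0',\qquad R=B(\wh F-F_0)'.
\end{equation}
Here $A$ and $R$ are $O_P(1)$, and $\|A-(\wh F-F_0)\|_\infty=o_P(1)$. Also $\Gamma_0'\Delta=-B'\Delta$ and $\Delta F_0=\Delta(F_0-\wh F)$, which gives
\begin{equation}\label{orth}
\Gamma_0'\Delta=O_P(\sqrt N),\qquad M_{\Gamma_0}\Delta M_{F_0}=\Delta+O_P(1).
\end{equation}

\noindent\textbf{Step 2: a lower bound on the likelihood.}
Let $\bar s_{gt}$ be the average of $s_{it}$ over group $g$. The normal equations show that $Q$ is maximized over $\mathcal T$ at $\Theta^*=\Gamma_0A^{*\prime}+B^*F_0'$, where
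\[
A^*_{tg}=\frac{\bar s_{gt}}{h_{gt}},\qquad b_i^*=\Omega_{g(i)}^{-1}\frac1T\sum_t(s_{it}-\bar s_{g(i)t})f_{0t},
\]
and $b_i^{*\prime}$ is the $i$th row of $B^*$. Both matrices are $O_P(1)$, their entries are uniformly $o_P(1)$ by Hoeffding's inequality, and $\Gamma_0'B^*=0$.

Take $\Delta^*$ from Lemma \ref{LS}.2 with $Z=S$. Put $\Gamma^*=\Gamma_0+B^*$, $F^*=F_0+A^*$ and
\[
\Pi^*=\Gamma^*F^{*\prime}+M_{\Gamma^*}\Delta^*M_{F^*}.
\]
The second term is the weak part of $\Pi^*$. The projections on $\Gamma^*$ and $F^*$ have entries at most $C/N$, so this term has entries at most $C\|\Delta^*\|_\infty$. Hence $\Pi^*$ is feasible wpa1, and $\|\Pi^*-\Pi_0\|_\infty=o_P(1)$.

The last claim of Lemma \ref{LS}.2 gives $\Pi^*-\Pi_0=\Theta^*+\Delta^*+O_P(1)$. It also gives $\ip{h\circ\Theta^*}{\Delta^*}=O_P(\sqrt N)$, since $h\circ\Theta^*$ has bounded rank. Apply Lemma \ref{link} and let $\epsilon\downarrow0$:
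\begin{equation}\label{low}
L(\wh\beta,\wh\Pi)-L(\beta_0,\Pi_0)\ge Q^*-o_P(N),\qquad Q^*=Q(\Theta^*)+\tfrac12m\rho .
\end{equation}

\noindent\textbf{Step 3: uniform consistency.}
For any $\Theta_1\in\mathcal T$, orthogonality gives
\begin{equation}\label{pyth}
Q(\Theta_1+\Delta)=Q(\Theta^*)-\tfrac12\|\Theta_1+P\Delta-\Theta^*\|_h^2+Q(\Delta-P\Delta).
\end{equation}
By Lemma \ref{LS}.1, this is at most $Q^*+o_P(N)$. Next,
\[
\sum\wt x_{it}l'_{it}(z^0_{it}+D_{it})=\sum\wt x_{it}s_{it}+\ip eD+O(\|D\|^2)=O_P(N).
\]
Strong concavity in $\delta$ therefore yields
\begin{equation}\label{up}
L(\wh\beta,\wh\Pi)-L(\beta_0,\Pi_0)\le\mathcal G(D)-cN^2\|\delta\|^2+O_P(\sqrt N).
\end{equation}

Fix a small $\eta>0$. Call a unit or period \emph{heavy} if its row of $B$ or $A$ has norm above $\eta$. There are $O_P(1)$ of them. Set these rows to zero to obtain $B^\circ$ and $A^\circ$, and put $D^\circ=\Gamma_0A^{\circ\prime}+B^\circ F_0'+\Delta$. By strong concavity,
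\[
\mathcal G(D)-\mathcal G(D^\circ)\le\ip S{D-D^\circ}+C\sum|D^\circ_{it}||D_{it}-D^\circ_{it}|-c\|D-D^\circ\|^2 .
\]
The first term is $o_P(N)$, because all entries of $SF_0$ and $S'\Gamma_0$ are uniformly $O_P(\sqrt{N\log N})$, and $\ip SR=O_P(\sqrt N)$. The matrix $D-D^\circ-R$ is supported on the heavy rows and columns. On each of them, $D^\circ$ has squared norm $O_P(1+N\tau_N^2)=o_P(N)$. So the second term is $o_P(N)$ by the Cauchy--Schwarz inequality. Heavy rows and columns meet in $O_P(1)$ cells, so
\[
\|D-D^\circ\|^2\ge cN(\|A-A^\circ\|^2+\|B-B^\circ\|^2)-o_P(N).
\]

Since $\|D^\circ\|_\infty\le C\eta+\tau_N$, Lemma \ref{link} and \eqref{pyth} give $\mathcal G(D^\circ)\le Q^*+\eta\,O_P(N)+o_P(N)$, where the $O_P(N)$ term does not depend on $\eta$. Comparing \eqref{low} with \eqref{up},
\[
N\|\delta\|^2+\|A-A^\circ\|^2+\|B-B^\circ\|^2\le\eta\,O_P(1)+o_P(1).
\]
As $\eta$ is arbitrary, $\|\delta\|=o_P(N^{-1/2})$ and $\|A\|_\infty+\|B\|_\infty=o_P(1)$. Consequently $\|D\|_\infty=o_P(1)$ and $\|\wh\Pi-\Pi_0\|_\infty=o_P(1)$. The constraints $\beta\in\mathbb B$ and $\|\Pi\|_\infty\le\bar\pi$ are slack wpa1.

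\medskip\noindent\textbf{Step 4: the weak part is nearly optimal.}
Lemma \ref{link} now applies to $D$. By \eqref{dec} and \eqref{low}--\eqref{up},
\begin{equation}\label{val}
L(\wh\beta,\wh\Pi)-L(\beta_0,\Pi_0)=Q^*+o_P(N),\qquad Q(\Theta+\Delta)=Q^*+o_P(N).
\end{equation}
By \eqref{pyth} and Lemma \ref{LS}.1, both $\Theta+P\Delta-\Theta^*$ and $\Delta-P\Delta-\wt\Delta$ are $o_P(\sqrt N)$, and $\wt\Delta$ is nearly optimal. Lemma \ref{LS}.3(b) gives $M_{\Gamma_0}\wt\Delta M_{F_0}=\wt\Delta+o_P(\sqrt N)$. Since $M_{\Gamma_0}(P\Delta)M_{F_0}=0$, it follows from \eqref{orth} that $\Delta-\wt\Delta=o_P(\sqrt N)$, and hence $P\Delta=o_P(\sqrt N)$. Thus $\Delta$ is nearly optimal, and
\begin{equation}\label{str}
D=\Theta^*+\Delta+o_P(\sqrt N),\qquad B=B^*+o_P(1).
\end{equation}
Theorem \ref{select} follows from Step 1, Lemma \ref{LS}.3(a) and \eqref{val}.

For later use, \eqref{orth} and Lemma \ref{LS}.3(b), applied group by group, give
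\begin{equation}\label{cross}
\ip{k\circ\Theta^*}\Delta=o_P(N),\qquad \ip{k\circ(B^*H')}\Delta=o_P(N),
\end{equation}
for any bounded nonrandom array $k_{gt}$ and any nonrandom $T\times d_f$ matrix $H$ with bounded entries. We also have
\begin{gather}
\ip e{\Theta^*}+\tfrac12\sum E[\wt x_{it}l^{(3)}_{it}]\Theta_{it}^{*2}=W(T\mathsf b_1+N\mathsf b_2)+o_P(N),\label{lln1}\\
\ip{S-h\circ\Theta^*}{B^*H'}=o_P(N).\label{lln2}
\end{gather}
To verify these, note first that cross terms between $A^*$ and $B^*$ vanish, because $\Gamma_0'B^*=0$. Deleting $\bar s_{gt}$ from $b_i^*$ changes $B^*$ by only $O_P(N^{-1/2})$. What remains are sums of $O(N)$ independent terms with bounded variances, indexed by $(g,t)$ or by $i$. Their means follow from
\begin{gather*}
EA_{tg}^{*2}=\frac1{N_gh_{gt}},\qquad E[e_{it}A^*_{tg}]=\frac{E[e_{it}s_{it}]}{N_gh_{gt}},\\
E[b_i^*b_i^{*\prime}]=\frac{\Omega_g^{-1}}T,\qquad E[e_{it}b_i^*]=E[e_{it}s_{it}]\frac{\Omega_g^{-1}f_{0t}}T,
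\end{gather*}
where $g=g(i)$. For \eqref{lln2}, use the last formula with $s_{it}$ in place of $e_{it}$; the two means cancel.

\medskip\noindent\textbf{Step 5: an approximate first-order condition.}
Let $\wh S$ have entries $l'_{it}(x_{it}'\wh\beta+\wh\Pi_{it})$. Step 3 gives $\wh S=S+l^{(2)}\circ D+o_P(\sqrt N)$. Let $\Upsilon$ have bounded rank and norm $O_P(\sqrt N)$. Then $\ip{l^{(2)}+h}{D\circ\Upsilon}=o_P(N)$ by \eqref{opn}, so
\begin{equation}\label{test}
\ip{\wh S}\Upsilon=\ip{S-h\circ(\Theta^*+\Delta)}\Upsilon+o_P(N).
\end{equation}
In particular $\ip{\wh S}\Delta=o_P(N)$, by \eqref{cross} and Lemma \ref{LS}.3(d) with $\dot Z=S$.

Fix a component of $\xi_{it}$ and write it as $\Gamma_0H'$, where $H$ is nonrandom with bounded entries. The constraint on the weak part may bind, so we use the path
\[
\Pi_\lambda=\wh\Gamma F_\lambda'+(1-C_0|\lambda|)\Delta M_{F_\lambda},\qquad F_\lambda=\wh F+\lambda H .
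\]
For small $|\lambda|$ the second term is the weak part of $\Pi_\lambda$. Since $\Delta\wh F=0$,
\[
\Delta M_{F_\lambda}=\Delta-\lambda\Delta H(F_\lambda'F_\lambda)^{-1}F_\lambda'.
\]
Its entries are at most $(1+C|\lambda|)\|\Delta\|_\infty$, so the path is feasible if the constant $C_0$ is large. Both one-sided derivatives of $L(\wh\beta,\Pi_\lambda)$ away from $\lambda=0$ are nonpositive. Therefore
\[
\big|\ip{\wh S}{\wh\Gamma H'-\Delta H(\wh F'\wh F)^{-1}\wh F'}\big|\le C_0\ip{\wh S}\Delta=o_P(N).
\]
By Lemma \ref{LS}.3(b), $\Delta H(\wh F'\wh F)^{-1}\wh F'=o_P(\sqrt N)$. Since $\|\wh S\|_\op=O_P(\sqrt N)$, we get $\ip{\wh S}{\wh\Gamma H'}=o_P(N)$. Moreover, $\ip{\wh S}{BH'}=o_P(N)$ by \eqref{str}, \eqref{cross}, \eqref{lln2} and \eqref{test}. Hence $\ip{\wh S}{\Gamma_0H'}=o_P(N)$. Subtracting this from the first-order condition for $\beta$ gives $\sum\wt x_{it}\wh S_{it}=o_P(N)$.

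\medskip\noindent\textbf{Step 6: the expansion.}
Expand the last relation, using $\|D\|_\infty=o_P(1)$. Apply \eqref{opn} to replace $\wt x_{it}l^{(3)}_{it}$ by its mean. This gives
\[
NT(W+o_P(1))\delta=\sum\wt x_{it}s_{it}+\ip eD+\tfrac12\sum E[\wt x_{it}l^{(3)}_{it}]D_{it}^2+o_P(N).
\]
Substitute \eqref{str}. The cross term is negligible by \eqref{cross}, and the terms in $\Theta^*$ are given by \eqref{lln1}. By Lemma \ref{LS}.3(d) and then (c), the terms in $\Delta$ equal
\[
\sum\zeta_{it}\Delta_{it}^2+o_P(N)=m\rho W\mathsf b_3+o_P(N).
\]
Since $W\ge cI$, this proves \eqref{exp}. The vectors $\wt x_{it}s_{it}$ are independent, bounded and centred, with average variance $W$. The central limit theorem therefore applies.

Finally, put $\mathsf h=G'^2/[G(1-G)]$ and $\chi=-G''/G'$. Direct differentiation gives
\[
E[l^{(2)}_{it}\mid x_{it}]=-\mathsf h(z^0_{it}),\qquad E[l^{(1)}_{it}l^{(2)}_{it}+\tfrac12l^{(3)}_{it}\mid x_{it}]=\tfrac12\mathsf h(z^0_{it})\chi(z^0_{it}).
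\]
Let $\bar z$ be the $\mathsf h$-weighted mean of $z^0_{it}$. Then $\beta_0'\wt x_{it}=z^0_{it}-\bar z$, and
\[
\beta_0'\zeta_{it}=\tfrac12E\big[\mathsf h(z^0_{it})(z^0_{it}-\bar z)\{\chi(z^0_{it})-\chi(\bar z)\}\big]\ge c\,\mathrm{Var}(x_{it}'\beta_0).
\]
The inequality holds because $\chi(z)=z$ for probit and $\chi=2G-1$ for logit. As $\omega_{it}\ge c$, we obtain $\beta_0'W\mathsf b_3\ge c$ when $\beta_0\neq0$. \qed

\subsection{Proof of Theorem \ref{free}}

Let $q=G(-\beta_0)$ be small. Put $\phi(\pi)=\max\{-2,\min(\pi,2)\}$ and $Y(\Pi)=\sum\phi(\Pi_{it})^2$. The variables $n_{it}=1\{2y_{it}-1\ne x_{it}\}$ are i.i.d.\ Bernoulli$(q)$ and independent of the regressors, and $s_{it}=-x_{it}(n_{it}-q)$.

\medskip\noindent\textbf{The gain in likelihood.}
If $|\pi|\le2$, concavity gives $l_{it}(z^0_{it}+\pi)-l_{it}(z^0_{it})\le s_{it}\pi$. For any $\pi$, the left side is at most $-l_{it}(z^0_{it})\le n_{it}\log(1/q)+2q$. Also $|s_{it}|\le n_{it}+q$. With $\ell=2+\log(1/q)$, it follows that
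\[
l_{it}(z^0_{it}+\pi)-l_{it}(z^0_{it})\le s_{it}\phi(\pi)+(\ell n_{it}/4+q)\phi(\pi)^2\quad\text{for all }\pi.
\]
Apply Lemma \ref{clip} below to $s_{it}$ with $\epsilon=q^{1/8}$, and to $n_{it}-q$ with $\epsilon=q^{1/8}/\ell$. Wpa1, for all $\Pi$ of rank at most one,
\begin{equation}\label{gain}
\mathcal G(\Pi)\le\eta\,[Y(\Pi)+N],\qquad \eta=C\ell^4q^{1/8},
\end{equation}
where $C$ depends only on $\kappa$. On the other hand, let $\Pi_{it}$ be the average of row $i$ of $S$, divided by $q(1-q)$. A Taylor expansion gives $\mathcal G(\Pi)=N/2+o_P(N)$ for this choice. Hence $L(\check\beta,\check\Pi)\ge L(\beta_0,0)+N/3$ wpa1.

\medskip\noindent\textbf{The shift in the score.}
We have
\[
\mathcal D(\beta,\Pi):=\partial_\beta[L(\beta,\Pi)-L(\beta,0)]=\sum[G(-\beta-x_{it}\Pi_{it})-G(-\beta)],
\]
so $|\mathcal D|\le\sqrt{NTY}$. If $r=G(-\beta)$ is below a small absolute constant, then for all real $v$,
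\[
\frac{G(v-\beta)-r}{r(1-r)}=\frac{\exp(v)-1}{1+r(\exp(v)-1)}\ge\phi(v)+\frac{\phi(v)^2}8 .
\]
For $|v|\le2$ this follows from $\exp(v)-1\ge v+v^2/4$. For $v>2$ it follows by monotonicity. For $v<-2$ the left side exceeds $-1/(1-r)\ge-3/2$. Lemma \ref{clip}, applied to $-x_{it}$ with $\epsilon=1/16$, now gives wpa1
\begin{equation}\label{shift}
\mathcal D(\beta,\Pi)\ge r(1-r)[Y(\Pi)/16-C_1N]
\end{equation}
for all such $\beta$ and all $\Pi$ of rank at most one. The constant $C_1$ depends only on $\kappa$.

\medskip\noindent\textbf{Conclusion.}
Work on the event $\sqrt{NT}|\check\beta-\wh\beta_{\rm pool}|\le K$, and put $Y=Y(\check\Pi)$. On this event $\check\beta-\beta_0=O_P(1/N)$ and $L(\check\beta,0)-L(\beta_0,0)=O_P(1)$. The bound on $|\mathcal D|$ gives $\mathcal G(\check\Pi)\ge N/3-O_P(1+\sqrt Y)$. If $\eta\le1/10$, then \eqref{gain} forces $Y\ge N/(10\eta)$, outside an event of vanishing probability.

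Since $\partial_\beta L(\beta,0)=NT[G(-\beta)-G(-\wh\beta_{\rm pool})]$, the first-order condition for $\check\beta$ reads
\[
NT[q(1-q)+o_P(1)](\check\beta-\wh\beta_{\rm pool})=\mathcal D(\check\beta,\check\Pi).
\]
By \eqref{shift}, $\sqrt{NT}(\check\beta-\wh\beta_{\rm pool})\ge\sqrt\kappa\,[1/(160\eta)-C_1]-o_P(1)$. As $\beta_0\to\infty$ we have $\eta\to0$, so the constant on the right exceeds $K+1$ for all large $\beta_0$. For such $\beta_0$ the event has vanishing probability. \qed

\section{Proofs of the Lemmas}

\subsection{Proofs of Lemmas \ref{link} and \ref{LS}}

\noindent\textbf{Proof of Lemma \ref{link}.}
By Taylor's theorem, $\mathcal G(D)-Q(D)=\frac12\ip{l^{(2)}+h}{D\circ D}+O(\|D\|_\infty\|D\|^2)$. Apply \eqref{opn} and $\|D\circ D\|\le\|D\|_\infty\|D\|$. \qed

\medskip\noindent\textbf{Proof of Lemma \ref{LS}.}
Write $\Delta=N^{-1/2}UV'$ with $U'U=NI_m$, so that $\|V\|=\|\Delta\|$. We use the notation of Lemma \ref{cert} below. Since $\sum_gJ_g=I_m$, we have $cI\le E_t\le CI$. Put $\theta_1=\sqrt{\rho/N}$ and $\theta_2=\sqrt{\rho/T}$. Then
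\[
\theta_1^{-1}+\theta_2^{-1}=1,\qquad N\theta_1+T\theta_2=\rho .
\]

(1) Apply Lemma \ref{cert} with $\Phi_g=\theta_1(C_g+\epsilon I)^{-1}$ and $\Psi_t=\theta_2E_t^{-1}$. These belong to an admissible family, because they depend on $(U,V)$ only through the finitely many bounded matrices $C_g$ and $J_g$. We have $\sum_iu_i'C_{g(i)}u_i=\|\Delta^r\|_w^2$ and $\sum_tv_t'E_tv_t=\|\Delta\|_w^2$. Therefore
\begin{equation}\label{star}
2Q_Z(\Delta^r)\le m\rho-\frac{\|\Delta^r\|_w^2-\|\Delta\|_w^2}{\theta_2}+\epsilon N\Big[\frac m{\theta_1}-\theta_1\sum_gp_g\tr(C_g+\epsilon I)^{-1}\Big]+o_P(N).
\end{equation}
As $\epsilon$ is arbitrary, \eqref{star} also holds without the term in brackets. Taking $r=0$ gives the first bound.

For the second bound we may replace $\Delta$ by $M_{\Gamma_0}\Delta$ and take $\Gamma_0'U=0$. Then $(P\Delta)_{it}=N^{-1/2}u_i'\Lambda_{g(i)}f_{0t}$. Here $\Lambda_g$ is the coefficient in the regression of $v_t$ on $f_{0t}$ with weights $w_{gt}$, and it is bounded. Define
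\[
c_t=E_t^{-1}\sum_gw_{gt}J_g\Lambda_gf_{0t},\qquad \wt v_t=v_t-c_t,\qquad r_{gt}=c_t-\Lambda_gf_{0t},
\]
and $\wt\Delta=N^{-1/2}U\wt V'$. Then $\Delta-P\Delta=\wt\Delta^r$, and $r$ belongs to an admissible family. Since $\sum_gw_{gt}J_gr_{gt}=0$, we have $\|\wt\Delta^r\|_w^2-\|\wt\Delta\|_w^2=\|\wt\Delta^r-\wt\Delta\|_w^2$. Now apply \eqref{star}.

\medskip
(2) Let $\wt Z_{it}=\sqrt{\omega_{it}}Z_{it}$. Its variance array $\wt w=\omega\circ w$ has row and column averages one. Consider the moment $N_g^{-1}\sum_{g(i)=g}[(\wt Z\wt Z'/T)^j]_{ii}$. In the usual expansion its variance vanishes, and its mean is dominated by trees whose edges are traversed twice. Summing out the leaves one at a time uses only the row and column averages of $\wt w$. So, for every $g$, the limit is the $j$th moment of the Marchenko--Pastur law with upper edge $(1+\sqrt\kappa)^2=\lim\rho/T$.

Let $\mathcal U$ and $\mathcal V$ contain the $n$ pairs of singular vectors of $\wt Z$ with singular value at least $(1-\epsilon)\sqrt\rho$. By the convergence just shown, $n/N$ has a positive limit and $\|\mathcal U_g\|^2/n=p_g+o_P(1)$, where the subscript selects the rows in group $g$. Draw an $n\times m$ matrix $\mathcal N$ of independent $N(0,1/n)$ variables, and set
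\[
U=\mathcal U\mathcal N,\qquad V=\mathcal V\mathcal N,\qquad \Delta^*_{it}=\sqrt{\rho\mu_i\nu_t}\;u_i'v_t .
\]
Then $\ip Z{\Delta^*}\ge(1-\epsilon)\rho\|\mathcal N\|^2=(1-\epsilon)m\rho+o_P(N)$. Chebyshev's inequality, given $Z$, shows that $U_g'U_g=p_gI+o_P(1)$ and $V'V=I+o_P(1)$. Since $\sum_gp_g\wt w_{gt}=1$,
\[
\|\Delta^*\|_w^2=\rho\sum_{g,t}\wt w_{gt}v_t'U_g'U_gv_t=m\rho+o_P(N).
\]
Given $Z$, any linear combination of the rows of $U$ or $V$ whose coefficient vector has bounded norm is Gaussian with variance $O(1/n)$. This yields the remaining claims.

\medskip
(3) By tightness we may assume $\|\Delta\|^2\le KN$. We repeatedly use the following standard device. If $\lambda X_N\le C\lambda^2N+o_P(N)$ for every small fixed $\lambda$ of either sign, then $X_N=o_P(N)$.

(a) By \eqref{star} with $r=0$, we have $\sum_gp_g\tr(C_g+\epsilon I)^{-1}\le m/\theta_1^2+o_P(1)$ for each $\epsilon>0$. Taking $\epsilon$ small gives $C_g\ge cI$ wpa1. Hence $V'V\ge cNI$ wpa1.

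(b) Take a unit vector $a\in\mathbb R^m$ and put $c_t=\lambda k_tE_t^{-1}a$. Represent $\Delta$ with $v_t-c_t$ in place of $v_t$, and $r_{gt}=c_t$. Then \eqref{star} gives $2\sum_tc_t'E_tv_t-\sum_tc_t'E_tc_t\le o_P(N)$. Thus $a'V'k=o_P(N)$, and $\|\Delta k\|=\|V'k\|$.

(c) By (a), we may use Lemma \ref{cert} with $r=0$, $\Phi_g^{-1}=C_g/\theta_1$ and $\Psi_t^{-1}=E_t/\theta_2$. With these choices, near optimality makes its two sides agree up to $o_P(N)$. Let $H$ be a fixed symmetric matrix. Add $\lambda H$ to one $\Phi_g^{-1}$, or add $\lambda k_tH$ to every $\Psi_t^{-1}$. The right side changes by $O(\lambda^2N)$ plus, respectively,
\[
\lambda N\tr[H(J_g-p_g\theta_1^2C_g^{-1})]\qquad\text{or}\qquad \lambda\sum_tk_t\tr[H(v_tv_t'-\theta_2^2E_t^{-1})].
\]
Hence, for every bounded nonrandom sequence $k_t$,
\begin{equation}\label{foc}
J_g=p_g\frac\rho NC_g^{-1}+o_P(1),\qquad \sum_tk_tv_tv_t'=\frac\rho T\sum_tk_tE_t^{-1}+o_P(N).
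\end{equation}
Put $\bar J_g=J_g/(p_g\mu_g)$ and $\bar E_t=\nu_tE_t=\sum_gp_g\wt w_{gt}\bar J_g$. With $k_t=w_{gt}$, \eqref{foc} gives $\bar J_g^{-1}=T^{-1}\sum_t\wt w_{gt}\bar E_t^{-1}+o_P(1)$. Since $\wt w$ has row and column averages one,
\[
\frac1T\sum_{g,t}p_g\wt w_{gt}(\bar E_t-\bar J_g)\bar E_t^{-1}(\bar E_t-\bar J_g)=\sum_gp_g\Big[\bar J_g\Big(\frac1T\sum_t\wt w_{gt}\bar E_t^{-1}\Big)\bar J_g-\bar J_g\Big]=o_P(1).
\]
So $T^{-1}\sum_t\|\bar E_t-\bar J_g\|^2=o_P(1)$ for every $g$. Using \eqref{foc} once more,
\[
\sum_{i,t}k_{g(i)t}\Delta_{it}^2=\sum_g\tr\Big(J_g\sum_tk_{gt}v_tv_t'\Big)=\frac\rho T\sum_{g,t}p_g\omega_{gt}k_{gt}\tr(\bar J_g\bar E_t^{-1})+o_P(N).
\]
The last trace tends to $m$ in mean square over $t$, which proves (c).

(d) Apply the first bound in (1) to $Z+\lambda\dot Z$, with its own variances as weights. The bound is again $m\rho/2+o_P(N)$. Subtracting $Q_Z(\Delta)$ gives
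\[
\lambda\Big(\ip{\dot Z}\Delta-\sum E[Z_{it}\dot Z_{it}]\Delta_{it}^2\Big)\le C\lambda^2N+o_P(N).
\]
This proves (d). \qed

\subsection{Technical Lemmas with Proofs}

Call a family of nonrandom arrays \emph{admissible} if it is indexed by a parameter in a fixed compact subset of a Euclidean space, and its entries are bounded and Lipschitz in that parameter, uniformly in $(g,t,N)$. For matrices $U,V$ with rows $u_i',v_t'$, where $u_i,v_t\in\mathbb R^m$, and for vectors $r_{gt}\in\mathbb R^m$, put
\begin{gather*}
\Delta^r_{it}=N^{-1/2}u_i'(v_t+r_{g(i)t}),\qquad J_g=\frac1N\sum_{g(i)=g}u_iu_i',\\
E_t=\sum_gw_{gt}J_g,\qquad C_g=\frac1N\sum_tw_{gt}(v_t+r_{gt})(v_t+r_{gt})'.
\end{gather*}

\begin{lemma}\label{cert}
Let $Z$ be as in Lemma \ref{LS}. Let $(\Phi_g,\Psi_t,r_{gt})$ range over an admissible family in which $\Phi_g$ and $\Psi_t$ are symmetric $m\times m$ matrices bounded below by $cI$. Uniformly over this family and over $\|U\|^2+\|V\|^2\le KN$,
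\[
2\ip Z{\Delta^r}\le\sum_iu_i'\Phi_{g(i)}^{-1}u_i+\sum_gN_g\tr(\Phi_gC_g)+\sum_tv_t'\Psi_t^{-1}v_t+\sum_t\tr(\Psi_tE_t)+o_P(N).
\]
\end{lemma}

\begin{proof}
We use the following published bound. Let $\mathcal H$ be a sum of independent, centred, symmetric $n\times n$ matrices, each of spectral norm at most $R$. Put $\sigma^2=\|E\mathcal H^2\|_\op$, and let $v^2$ be the spectral norm of the covariance matrix of the entries of $\mathcal H$. Let $A_0$ be nonrandom and symmetric, and let $\Sigma$ be nonrandom and positive definite. With probability at least $1-2/n$,
\begin{equation}\label{free-bd}
\begin{split}
\lambda_{\max}(A_0+\mathcal H)\le{}&\lambda_{\max}(A_0+\Sigma^{-1}+E[\mathcal H\Sigma\mathcal H])\\
&+C\big\{(v\sigma)^{1/2}+v+R^{1/3}\sigma^{2/3}+R\big\}\log n.
\end{split}
\end{equation}
Brailovskaya and van Handel (2024, Section 2), building on Bandeira, Boedihardjo and van Handel (2023), prove this with the upper edge of the associated free model as the first term on the right. By Lehner (1999), that edge is the infimum over $\Sigma$ of the displayed term.

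Fix one member of the family. Let $\mathbf u$ stack the $u_i$, and let $\mathbf v$ stack the $v_t$ and one further scalar $v_0$. Define $X=\sum_{i,t}Z_{it}X_{it}$ by
\[
\mathbf u'X_{it}\mathbf v=N^{-1/2}u_i'(v_t+N^{-1/2}r_{g(i)t}v_0).
\]
Let $\mathcal H$ be the symmetric matrix with off-diagonal blocks $X$ and $X'$. Then $n=O(N)$, $\sigma=O(1)$ and $R=O(N^{-1/2})$. Also $v=O(N^{-1/2})$, because $\sum_{i,t}\ip{X_{it}}M^2\le C\|M\|^2/N$ for every $M$. The error in \eqref{free-bd} is therefore $o(1)$.

Take $\Sigma$ block diagonal, with blocks $\Phi_{g(i)}$ and $\Psi_t$, and entry $1/\epsilon$ for $v_0$. Take $A_0=-\Sigma^{-1}-E[\mathcal H\Sigma\mathcal H]$. Then $\mathcal H\le\Sigma^{-1}+E[\mathcal H\Sigma\mathcal H]+o(1)I$ wpa1. Evaluate this quadratic form at $(\mathbf u,\mathbf v)$ with $v_0=\sqrt N$. The left side is $2\ip Z{\Delta^r}$. The right side is the sum of the four terms in the lemma and
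\[
\epsilon N+\frac1{\epsilon N^2}\sum_{i,t}w_{it}(u_i'r_{g(i)t})^2+o(N)=\epsilon N+o(N).
\]
Finally, moving the parameter of the family by $\epsilon$ changes both sides of the claimed inequality by at most $C\epsilon N$ wpa1, using \eqref{opn} for the left side. A union bound over a finite $\epsilon$-net, followed by $\epsilon\downarrow0$, completes the proof.
\end{proof}

\begin{lemma}\label{clip}
Let $N/T\to\kappa\in(0,\infty)$. Let the $Z_{it}$ be i.i.d.\ and centred, with $|Z_{it}|\le1$ and variance $\varsigma^2>0$. Let $\phi$ and $Y$ be as in Appendix A.5, let $\psi$ be $\phi$ or $\phi^2/2$, and fix $\epsilon\in(0,1]$. Wpa1, every $\Pi$ of rank at most one satisfies
\[
\sum_{i,t}Z_{it}\psi(\Pi_{it})\le\epsilon Y(\Pi)+C(\varsigma\epsilon^{-3}+\epsilon)N,
\]
where $C$ depends only on $\kappa$.
\end{lemma}

\begin{proof}
Write $\Pi_{it}=\gamma_if_t$, and order $|\gamma_i|$ and $|f_t|$ decreasingly. Let $k$ be the largest index with $|\gamma_kf_k|>2$, or zero if there is none. Then $Y\ge4k^2$. On the block $i,t>k$, the matrix $\psi(\Pi)$ has rank at most one and norm at most $\sqrt Y$. Since $\|Z\|_\op^2/\rho\to_P\varsigma^2$ (Yin et al., 1988), this block contributes at most
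\[
\|Z\|_\op\sqrt Y\le\epsilon Y/4+C\varsigma^2N/\epsilon .
\]
We show that the first $k$ rows contribute at most $\epsilon Y/4+C(\varsigma\epsilon^{-3}+\epsilon)N$. The rest of the first $k$ columns is handled by transposition, with $\gamma_i$ set to zero on the rows already counted.

\emph{One column.} Fix $k$ rows and nonzero loadings $\gamma$ on them. Put
\[
Y_\gamma(f)=\sum_i\phi(\gamma_if)^2,\qquad \mathcal M_t(f)=\sum_iZ_{it}\psi(\gamma_if),\qquad \mathcal W_t=\sup_f[\mathcal M_t(f)-\epsilon Y_\gamma(f)/8].
\]
Between consecutive points among $0$ and $\pm2/|\gamma_i|$, the function $\mathcal M_t$ is affine in $f$ or in $f^2$. Its supremum over $\{Y_\gamma\le y\}$ is therefore attained on a nonrandom set of at most $y/2+3$ points. At each of them its variance is at most $\varsigma^2y$. So this supremum has mean at most $\varsigma\sqrt{y(y/2+3)}$. By Hoeffding's inequality, it exceeds $a>0$ with probability at most $(y/2+3)\exp(-a^2/(2y))$.

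Use the mean bound at $y_0=\epsilon^{-3}$, and the tail bound on the shells $y_j/2<Y_\gamma\le y_j=2^jy_0$. This gives
\[
E\mathcal W_t\le C\varsigma\epsilon^{-3}+\frac{16}\epsilon\sum_{j\ge1}(y_j/2+3)\exp(-\epsilon^2y_j/512)\le C(\varsigma\epsilon^{-3}+\epsilon).
\]
The tail bounds also show that $\mathcal W_t\ge0$ has an exponential tail, with constants depending only on $\epsilon$. The columns are independent, so Bernstein's inequality yields
\begin{equation}\label{bern}
\Pr\Big(\sum_t(\mathcal W_t-E\mathcal W_t)>\epsilon T+\epsilon k^2/2\Big)\le\exp[-c_\epsilon(T+k^2)].
\end{equation}

\emph{Uniformity in the loadings.} Rescale so that the largest $|\gamma_i|$ is one. Reduce to $N^4$ every consecutive ratio $|\gamma_i/\gamma_{i+1}|$ that exceeds $N^4$, keep the signs, and call the result $\wt\gamma$. For each $f$ there is $\wt f$ with
\[
\max_i|\phi(\gamma_if)-\phi(\wt\gamma_i\wt f)|\le2N^{-4}.
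\]
Indeed, if some $|\gamma_if|$ lies in $[2N^{-4},2]$, choose $\wt f$ to match that entry. Entries not separated from it by a reduced ratio are then matched as well. Every other entry is at least $2$ in absolute value in both vectors, or at most $2N^{-4}$ in both. If there is no such index, give the last entry with $|\gamma_if|>2$ the value $\phi(\gamma_if)$, or take $\wt f=0$ if no entry is that large.

Now round the logarithms of the consecutive ratios to multiples of $N^{-5}$. This adds an error $O(N^{-4})$ per entry, so the total error is $o(1)$. Counting ordered sets of rows, signs and ratios, at most $\exp(Ck\log N)$ vectors remain. Since
\[
\sum_{k\le N}\exp[Ck\log N-c_\epsilon(T+k^2)]\to0,
\]
a union bound in \eqref{bern} applies. Together with $\epsilon k^2/2\le\epsilon Y/8$, it proves the claim.
\end{proof}

\end{document}
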